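\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{The total angular momentum of plane-fronted gravitational waves in the teleparallel equivalent of general relativity, and a sharp bound on their spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the teleparallel equivalent of general relativity (TEGR), the charge $L^{ab}$ assigns to plane-fronted gravitational waves no angular momentum along their direction of propagation. We show that this component is contained in the orbital surface term, and obtain it in closed form, in a freely falling frame, for arbitrary profile and polarization. The result gives helicity two for weak waves and the angular momentum of the source for gyratons, and agrees with that of finite vacuum beams. We then prove that, at any amplitude and up to the first caustic, the spin per unit initial area of a pulse of duration $T$ is at most $2T/\pi$ times its energy per unit final area. The constant is optimal. For strong pulses the largest possible spin grows as the power $\sqrt2-1$ of this energy.
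\end{abstract}

\section{Introduction}

In the linearised theory, a circularly polarized gravitational wave of frequency $\omega$ carries an angular momentum equal to $2/\omega$ times its energy \cite{Butcher,Barker}. It is natural to ask what becomes of this property for exact solutions of Einstein's equations. The TEGR is a convenient setting for the question, since it assigns coordinate independent charges to any volume once a frame is chosen \cite{Maluf}.

Da Rocha-Neto and Maluf \cite{RM} wrote the angular momentum $L^{ab}$ of the TEGR as a surface integral and evaluated it for plane-fronted waves in a static frame. They found that the longitudinal component vanishes for every profile, and that linearised waves carry neither energy nor angular momentum. The same expression was later applied to gyratons \cite{Carneiro}. In freely falling frames the energy of plane waves does have the expected weak field limit \cite{Formiga,CF}, but the spatial components of $L^{ab}$ vanish even for circular polarization. This was left as an open problem in Refs.~\cite{CF,FC}.

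Outside the TEGR, Neville \cite{Neville} found the exact spin of fields with planar symmetry, and Szabados \cite{Szabados} studied a quasi-local spin for axially symmetric pp-waves. Barker \cite{Barker} showed that the angular momentum of a linearised beam resides in its skin. The flux of angular momentum across a general null hypersurface is also known \cite{HF,CFP}.

In this work we solve the problem of Refs.~\cite{CF,FC} for gravitational waves. The definition we need is known: the Noether charge of a rotation contains an orbital term in addition to $L^{ab}$ \cite{BV,ORP}. We evaluate it exactly for plane-fronted waves of arbitrary profile, and express it, together with the energy, through the motion of one ring of free particles. Our main result is the pair of inequalities (\ref{bound1}) and (\ref{bound2}), which limit the spin of a pulse of any amplitude in terms of its energy. The first has the best possible constant and the second the best possible exponent. We know of no earlier bound of this kind. We also extend Barker's result to exact vacuum beams, and relate the angular momentum of the wave to that of test particles.

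The notation is as follows. Indices $a,b,\dots$ are $SO(3,1)$ indices, the signature is $(-,+,+,+)$, $\epsilon_{(0)(1)(2)(3)}=1$, $G=c=1$ and $k=1/16\pi$. Except in Eq.~(\ref{charges}), the indices $i,j,l$ and $A,B$ take the values $1,2$. Transverse vectors are identified with complex numbers, and $X\times Y={\rm Im}(\bar XY)$. A dot denotes $\partial/\partial u$.

\section{Energy-momentum and angular momentum in the TEGR}

Let $\omega^a{}_b$ be the Levi-Civita connection forms of the tetrad, $de^a+\omega^a{}_b\wedge e^b=0$, and define
\begin{equation}
\Pi_a=-k\,\epsilon_{abcd}\,\omega^{bc}\wedge e^d,\qquad
\Lambda_{ab}=k\,\epsilon_{abcd}\,e^c\wedge e^d .
\label{forms}
\end{equation}
By the field equations, $d\Pi_a$ is the sum of the energy-momentum forms of matter and of the gravitational field. The charges of Ref.~\cite{RM} in a volume $V$ are
\begin{equation}
P^a=\oint_{\partial V}\Pi^a,\qquad
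L^{ab}=\oint_{\partial V}\Lambda^{ab}
=-2k\int_V\partial_i[e(e^{ai}e^{b0}-e^{bi}e^{a0})]\,d^3x .
\label{charges}
\end{equation}
The constraint from which $L^{ab}$ originates is the identity
\[
e_a\wedge\Pi_b-e_b\wedge\Pi_a+d\Lambda_{ab}=0 .
\]
To first order around an inertial tetrad $e^a=dx^a$, it implies
\[
d(x_a\Pi_b-x_b\Pi_a+\Lambda_{ab})=x_a\,d\Pi_b-x_b\,d\Pi_a .
\]
Thus the moment of the momentum is given by the whole combination on the left, and not by $\Lambda_{ab}$ alone. Indeed, $L^{ab}$ is the charge of a rotation of the tetrad indices, whereas a rotation of the system also moves the points. If $\xi$ generates the motion of the points about the $z$ axis, the total charge is \cite{BV,ORP}
\begin{equation}
J=\oint_{\partial V}\xi^a\Pi_a+L^{(1)(2)},\qquad \xi^a=e^a{}_\mu\xi^\mu .
\label{Jdef}
\end{equation}

The last term equals $2k\oint e^{(0)}\wedge e^{(3)}$. In the static frame of Ref.~\cite{RM} the integrand is $dt\wedge dz$, whatever the profile, and it is also an exact form in the frame used below. This is why $L^{(1)(2)}$ does not detect the polarization.

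\section{The angular momentum of plane-fronted waves}

We consider the line element
\begin{equation}
ds^2=-2\,du\,dv+dx^idx^i+2a_i\,dx^idu+H\,du^2 ,
\label{metric}
\end{equation}
where $u=t-z$ and $v=(t+z)/2$. The functions $H$ and $a_i$ of $(u,x^i)$ are smooth and vanish for $u\le0$. For $a_i=0$ this is the wave of Ref.~\cite{RM}, up to normalization, and the only Ricci component is $R_{uu}=-\frac12\Delta H$. The functions $a_i$ allow for spinning sources, and we set $F_{ij}=\partial_ia_j-\partial_ja_i$.

Our observers are at rest before the wave arrives and fall freely afterwards. Their transverse motion follows from the Lagrangian $\frac12|\dot X|^2+a\cdot\dot X+\frac12H$. Let $X(u,q)$ be the solution with $X=q$ for $u\le0$, and let $W(u,q)$ be its action between $0$ and $u$. Variation of $q$ gives
\begin{equation}
\partial_AW=(\dot X+a)\cdot\partial_AX .
\label{HJ}
\end{equation}
The substitution $x=X(u,q)$, $v=\bar v+W(u,q)$ therefore turns (\ref{metric}) into
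\begin{equation}
ds^2=-2\,du\,d\bar v+\gamma_{AB}\,dq^Adq^B,\qquad
\gamma_{AB}=\partial_AX\cdot\partial_BX .
\label{comoving}
\end{equation}
We assume that $\det\gamma>0$ in the region considered, that is, that no caustic has yet formed. No other restriction is placed on the amplitude.

The tetrad adapted to these observers is
\[
e^+=du,\qquad e^-=d\bar v,\qquad e^i=\partial_AX^i\,dq^A ,
\]
with $e^{(0)}=e^-+\frac12e^+\equiv d\bar t$ and $e^{(3)}=e^--\frac12e^+$. Then $\eta_{+-}=-1$, $\epsilon_{+-12}=1$ and $L^{(1)(2)}=0$. For $\xi$ we take the unique field that is the Killing rotation in the flat region and is Lie transported by the observers,
\[
\xi=q^1\frac{\partial}{\partial q^2}-q^2\frac{\partial}{\partial q^1}
=\frac{\partial}{\partial\varphi},\qquad \xi^i=\partial_\varphi X^i .
\]

Let $K_{AB}=\frac12\dot\gamma_{AB}$. By (\ref{HJ}), $\dot X+a$ is locally a gradient, so that
\begin{equation}
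\frac{\partial\dot X^i}{\partial X^j}=K_{ij}+\tfrac12F_{ij},\qquad
de^i=du\wedge(K_{ij}+\tfrac12F_{ij})\,e^j .
\label{grad}
\end{equation}
The non-vanishing connection forms are $\omega^{-i}=K_{ij}e^j$ and $\omega^{ij}=-\frac12F_{ij}du$. On a slice of constant $\bar t$, where $du\wedge d\bar v=0$, Eq.~(\ref{forms}) gives
\begin{equation}
\Pi_+=-2k\,{\rm tr}K\,e^1\wedge e^2,\qquad \Pi_-=0,\qquad
\Pi_i=2k\,\epsilon_{ij}\,du\wedge K_{jl}e^l .
\label{Pi}
\end{equation}

These forms determine the charges of any volume. We take for $V$ the tube $0\le u\le T$, $|q|\le R$, whose orientation is $-du\wedge dq^1\wedge dq^2$. If ${\cal A}(u)$ is the area of its cross section, we obtain
\begin{equation}
E\equiv P^{(0)}=P^{(3)}=-\frac{\dot{\cal A}(T)}{8\pi},\qquad
J=\frac1{8\pi}\int_0^Tdu\oint\xi\times K\xi\;d\varphi .
\label{EJ}
\end{equation}
For plane waves the first formula is that of Ref.~\cite{CF}.

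Suppose that $F_{ij}=0$ on the wall of the tube. Then $K\xi=\partial_\varphi\dot X$ there, and $P^{(1)}=P^{(2)}=0$ because $\oint d\dot X=0$. We expand the ring of observers that forms the wall as
\[
X(u,Re^{i\varphi})=\sum_nc_n(u)\,e^{in\varphi} .
\]
The angular momentum then takes the closed form
\begin{equation}
J=\frac14\int_0^T\sum_nn^2\,{\rm Im}(\bar c_n\dot c_n)\,du .
\label{Jring}
\end{equation}

For $a_i=0$ the energy has a similar form. From ${\cal A}=\frac12\oint X\times dX$ we get $\ddot{\cal A}=\oint\dot X\times d\dot X+\oint\ddot X\times dX$. Since $\ddot X=\frac12\nabla H$, the last integral is $\frac12\int\Delta H\,d{\cal A}$. Hence
\begin{equation}
E=-\frac14\int_0^T\sum_nn\,|\dot c_n|^2\,du+\int_VT_{uu}\,dV ,
\label{Ering}
\end{equation}
where $T_{uu}=R_{uu}/8\pi$ is the energy density of matter. Equations (\ref{Jring}) and (\ref{Ering}) are exact.

We may also write $J$ as a volume integral. For any vector $Y$,
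\[
\xi\times KY=Z\times Y,\qquad Z=({\rm tr}K-K)\xi ,
\]
so the line integral in (\ref{EJ}) is the flux of $Z$. We apply the divergence theorem and the Codazzi equation $R_{uA}=D_BK^B{}_A-\partial_A{\rm tr}K$, where $D$ is the connection of $\gamma$. The result is
\begin{equation}
J=\frac1{8\pi}\int du\,d^2q\,\sqrt\gamma\,\Big[-R_{uA}\xi^A
+\tfrac12({\rm tr}K\,\gamma^{AB}-K^{AB})\,{\cal L}_\xi\gamma_{AB}\Big].
\label{Jvol}
\end{equation}
The first term is the contribution of matter. In the Cartesian labels $q^A$ we have ${\cal L}_\xi\gamma_{AB}=\partial_\varphi\gamma_{AB}+2\gamma_{C(A}\partial_{B)}\xi^C$. The part containing $\partial_\varphi\gamma_{AB}$ is orbital. The remainder does not depend on the position of the axis, and is the spin $\int s\,d^2q$, where
\begin{equation}
s(q)=\frac1{8\pi}\int_0^T\sqrt\gamma\,(K^2{}_1-K^1{}_2)\,du .
\label{spin}
\end{equation}
For plane waves $\gamma$ does not depend on $q$ and $J=\pi R^2s$. In this case $s$ is, up to normalization, the planar charge of Ref.~\cite{Neville}.

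Let us now compare with linearised waves. We take $a_i=0$ and a finite sum of vacuum multipoles,
\[
H=2\,{\rm Re}\sum_{m\ge2}\frac1m\,\ddot b_m(u)\,(x-iy)^m ,
\]
where the $b_m$ are of order $\delta$ and vanish for $u\le0$. The equation of motion is $\ddot X=\sum\ddot b_m\bar X^{m-1}$, so that $X=q+\sum b_m\bar q^{\,m-1}+O(\delta^2)$.

By (\ref{HJ}) the circulation $\oint\dot X\cdot dX=2\pi\sum n\,{\rm Im}(\bar c_n\dot c_n)$ vanishes. We may therefore replace $n^2$ by $n(n-1)$ in (\ref{Jring}), which removes $c_1$. Up to terms of order $\delta^3$,
\begin{align}
E&=\frac14\sum_m(m-1)R^{2m-2}\int_0^T|\dot b_m|^2\,du ,\nonumber\\
J&=\frac14\sum_mm(m-1)R^{2m-2}\int_0^T{\rm Im}(\bar b_m\dot b_m)\,du .
\label{weak}
\end{align}
Where $b_m\propto e^{i\omega u}$, the mode $m$ contributes to $J$ and $E$ in the ratio $m/\omega$, as expected from the linear theory of vortex waves \cite{BB,Fronts}.

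For $m=2$ we have $2b_2=h_++ih_\times$. Then $E$ is Isaacson's energy \cite{Isaacson}, and
\[
J=\frac{\pi R^2}{8\pi}\int_0^T(h_+\dot h_\times-h_\times\dot h_+)\,du .
\]
Both quantities are quadratic in the amplitude, so they cannot appear in the first order calculation of Ref.~\cite{RM}.

A second check is exact. Outside an axially symmetric gyraton with angular momentum ${\cal J}(u)$ per unit length, one has $a_idx^i=-4{\cal J}d\varphi$ \cite{PSS}. A ring in this region has only the coefficient $c_1$. Conservation of the canonical angular momentum of its particles gives ${\rm Im}(\bar c_1\dot c_1)=4{\cal J}$. Equation (\ref{Jring}) then yields $J=\int{\cal J}du$, independently of the radius of the ring and of the strength of the source.

\section{Polarization and the largest spin of a pulse}

Along each line of constant $q$ we write
\[
\gamma=\Omega^2(\cosh2r+M\sinh2r),\qquad
M=\begin{pmatrix}\cos\phi&\sin\phi\\ \sin\phi&-\cos\phi\end{pmatrix},
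\]
where $r\ge0$, $r(0)=0$ and $\Omega(0)=1$. The smooth curve $re^{i\phi}$ describes the polarization. The function $r$ itself is Lipschitz, and formulas that contain $\dot r$ hold almost everywhere. We define
\[
\rho=-\dot\Omega/\Omega,\qquad w=\tfrac12\dot\phi\sinh2r,\qquad
y=\Omega^2\sinh2r .
\]
With $M'=dM/d\phi$, the matrix $K^A{}_B$ is
\[
\tfrac12\gamma^{-1}\dot\gamma=-\rho+\dot rM+w\,(M'\cosh2r-MM'\sinh2r).
\]
The matrices multiplying $\dot r$ and $w$ are traceless, anticommute and have unit square. The Raychaudhuri equation thus reads
\begin{equation}
\dot\rho=\rho^2+\dot r^2+w^2+\tfrac12R_{uu},\qquad \rho(0)=0 .
\label{Ray}
\end{equation}
Equations (\ref{EJ}) and (\ref{spin}) become
\begin{equation}
E=\int\varepsilon\,d{\cal A}(T),\qquad \varepsilon=\frac{\rho(T)}{4\pi},\qquad
s=\frac1{4\pi}\int_0^Ty\,w\,du .
\label{es}
\end{equation}
Here $\varepsilon$ is the energy per unit final area, and $s$ is the spin per unit initial area.

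We assume from now on that $R_{uu}\ge0$, which includes vacuum. By (\ref{Ray}), $E\ge0$, with equality only if $\gamma$ is constant throughout the tube. A linearly polarized wave has $w=0$ and no spin. In vacuum the energy per unit $u$ and unit initial area is $\Omega^2(\dot r^2+w^2-\rho^2)/4\pi$. Since $yw=(2/\dot\phi)\,\Omega^2w^2$, the part of the energy due to the turning of the polarization is accompanied by exactly $2/\dot\phi$ times as much spin.

We now state the main result. {\it Let $R_{uu}\ge0$, and let there be no caustic for $0\le u\le T$. Then, for every $q$ and at every amplitude,}
\begin{align}
|s|&\le\frac{2T}{\pi}\,\varepsilon ,\label{bound1}\\
4\pi|s|&\le6\,(1+4\pi\kappa T\varepsilon)^{\sqrt2-1},\qquad\kappa=1+\sqrt2 .
\label{bound2}
\end{align}
{\it The first inequality is strict if $\varepsilon>0$. Neither the constant $2/\pi$ nor the exponent $\sqrt2-1$ can be lowered, even for vacuum plane waves.} For a plane wave, (\ref{bound1}) states that
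\begin{equation}
\frac{|J|}{{\cal A}(0)}\le\frac{2T}{\pi}\,\frac{E}{{\cal A}(T)} .
\label{boundJ}
\end{equation}

The difficulty is that the factor $\sinh2r$ in the spin grows exponentially with the distortion. We have to show that the focusing caused by the same distortion always compensates for this growth.

Both $s$ and $T\varepsilon$ are unchanged by a rescaling of $u$, so we set $T=1$. Fix $u\in(0,1]$ and define
\[
I=-\ln\Omega(u)=\int_0^u\rho\,du',\qquad p=u\rho(u) .
\]
We will prove the pointwise estimate
\begin{equation}
y^2\le4r^2+\tfrac32\,p^2 .
\label{key}
\end{equation}

First let $p\le5$. Since $\dot\rho\ge\dot r^2$, we have
\[
I\ge\int_0^u(u-u')\,\dot r^2du',\qquad p\ge u\int_0^u\dot r^2du'\ge r^2 .
\]
The Cauchy--Schwarz inequality with the weight $u-u'+u/19$ gives
\[
r^2\le(\ln20)\,(I+p/19)\le3I+3p/19 .
\]
Using $\sinh x\le x\,e^{x^2/6}$ for $x\ge0$, we find
\[
y\le2r\,e^{2r^2/3-2I}\le2r\,e^{2p/19},\qquad
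y^2-4r^2\le4p\,(e^{4p/19}-1).
\]
By convexity, $e^{4p/19}-1\le\frac15(e^{20/19}-1)\,p\le\frac38p$, since $e^{20/19}<2.87$. This proves (\ref{key}) for $p\le5$.

For large $p$ we estimate the major axis $\Omega e^r$ of the polarization ellipse. On $0\le u'\le u$, set $\lambda=1/u+\kappa\rho(u')$. Then
\[
2\dot r\le\frac{\dot r^2}{\lambda}+\lambda\le\frac{\dot\rho-\rho^2}{\lambda}+\lambda .
\]
Because $\kappa-2=1/\kappa$, we also have
\[
\lambda-2\rho-\frac{\rho^2}{\lambda}=\frac1u+\frac{\rho}{\kappa u\lambda}
\le\frac1u\Big(1+\frac1{\kappa^2}\Big).
\]
Integration of $2\dot r-2\rho$ from $0$ to $u$ therefore gives
\begin{equation}
y\le\tfrac12\Omega^2e^{2r}\le\tfrac12e^{1+1/\kappa^2}(1+\kappa p)^{1/\kappa}
\le1.62\,(1+\kappa p)^{1/\kappa}.
\label{axis}
\end{equation}
This holds for all $p$. As $2/\kappa<1$, for $p\ge5$ it implies
\[
y^2\le2.63\,(1+\kappa p)\le7p\le\tfrac32p^2 ,
\]
and the proof of (\ref{key}) is complete.

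We now combine (\ref{key}) with $p\le\rho$ and with Wirtinger's inequality $\int_0^1r^2\le(4/\pi^2)\int_0^1\dot r^2$, which is valid because $r(0)=0$. Since $3\pi/16<2/\pi$,
\begin{align*}
4\pi|s|&\le\int_0^1\Big(\frac\pi8y^2+\frac2\pi w^2\Big)du
\le\int_0^1\Big(\frac\pi2r^2+\frac{3\pi}{16}\rho^2+\frac2\pi w^2\Big)du\\
&\le\frac2\pi\int_0^1(\dot r^2+\rho^2+w^2)\,du\le\frac2\pi\,\rho(1).
\end{align*}
This is (\ref{bound1}), and it is strict unless $\rho\equiv0$.

To obtain (\ref{bound2}), let $\mu=1+\kappa\rho$. From $\mu^2\le(1+\kappa^2)(1+\rho^2)$ and (\ref{Ray}) it follows that
\[
2\mu|w|\le w^2+\mu^2\le(1+\kappa^2)(1+\dot\rho).
\]
Equation (\ref{axis}) then yields
\[
4\pi|s|\le0.81\,(1+\kappa^2)\int_0^1(1+\dot\rho)\,\mu^{1/\kappa-1}du
\le0.81\,(1+\kappa^2)\,\mu(1)^{1/\kappa}.
\]
The numerical factor is less than $6$, and $1/\kappa=\sqrt2-1$.

It remains to show that the bounds are sharp. Any smooth curve $re^{i\phi}$ that vanishes for $u\le0$ defines a vacuum plane wave in the form (\ref{comoving}), if $\Omega$ is determined by (\ref{Ray}) with $R_{uu}=0$. Curves with corners may also be used. They are limits of smooth curves in the Sobolev space $H^1$, and $s$ and $\varepsilon$ are continuous in that norm.

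For (\ref{bound1}), take $re^{i\phi}=\delta\,(e^{i\pi u}-1)$, which is half a cycle of a circularly polarized wave. Then $4\pi s=2\pi\delta^2+O(\delta^4)$ and $\rho(1)=\pi^2\delta^2+O(\delta^4)$. Hence $s/\varepsilon\to2/\pi$ as $\delta\to0$.

For (\ref{bound2}), choose $\rho_*\ge4$ and construct a pulse in three stages.
\begin{enumerate}
\item Let $\dot r=1$ and $w=0$ for a time $\pi/4$. At the end $\rho=1$, $\Omega^2=1/2$ and $r=\pi/4$.
\item Let $\dot r=\kappa\rho$ and $w=0$ until $\rho=\rho_*$. Here $\dot\rho=(1+\kappa^2)\rho^2$, so the stage lasts less than $1/(1+\kappa^2)$. Moreover $\Omega^2e^{2r}\propto\rho^{1/\kappa}$, because $2(\kappa-1)/(1+\kappa^2)=1/\kappa$. The final value of $y$ is therefore
\[
y_*\ge\tfrac14e^{\pi/2}(1-e^{-\pi})\,\rho_*^{1/\kappa}>\rho_*^{1/\kappa} .
\]
\item Let $\dot r=0$ and $w=\rho$ until $\rho=2\rho_*$. Here $\dot\rho=2\rho^2$ and $y=y_*\rho_*/\rho$. The stage lasts $1/(4\rho_*)$, and $\int yw\,du=y_*/4$.
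\end{enumerate}
The total duration is less than $1$, and we complete it to $T=1$ with an initial flat interval. Thus, for every value $4\pi T\varepsilon\ge8$, there is a pulse with
\begin{equation}
4\pi s>\tfrac14\,(2\pi T\varepsilon)^{\sqrt2-1}.
\label{lower}
\end{equation}
This matches (\ref{bound2}) up to a constant factor.

The ratio of areas in (\ref{boundJ}) cannot be omitted. To see this, continue a pulse with $s\ne0$ by keeping $r$ and $\phi$ constant. Then $J$ does not change, while $\Omega$ decreases linearly to zero in a finite time, and $E\propto\Omega$ tends to zero with it.

\section{Finite beams}

The tube considered so far is cut out of an infinite wave, so its angular momentum might depend on the choice of frame or of surface term. We now show that the same value is carried by beams that have no field on the wall.

Let ${\cal N}$ be a null hypersurface in an arbitrary space-time, coinciding with the plane $v=0$ in a flat region $u\le0$. Let $u$ be an affine parameter and let the $q^A$ be constant along the generators. We choose $e_+=\partial_u$ and $e_i$ tangent to the cuts of constant $u$, and define $\alpha_A$ by
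\[
\nabla_A\partial_u=\alpha_A\partial_u+K_A{}^B\partial_B .
\]
On ${\cal N}$ we have $e^-=0$, $\omega^{-i}=K_{ij}e^j$ and $\omega^{+-}=-\alpha$. Hence $L^{(1)(2)}=0$, the form $\Pi_+$ is given by (\ref{Pi}), and $\Pi_i$ acquires the term $2k\epsilon_{ij}\alpha\wedge e^j$. For the tube in ${\cal N}$,
\begin{equation}
J=\frac1{8\pi}\int_0^Tdu\oint\xi\times K\xi\;d\varphi
-\frac1{8\pi}\int_{u=T}\alpha_A\xi^A\,d{\cal A}.
\label{Jnull}
\end{equation}

The Codazzi equation is now Damour's equation \cite{GJ},
\begin{equation}
\partial_u(\sqrt\gamma\,\alpha_A)=\sqrt\gamma\,(R_{uA}-D_BK^B{}_A+\partial_A{\rm tr}K).
\label{Damour}
\end{equation}
Substituting it in (\ref{Jnull}), we recover (\ref{Jvol}) unchanged, in agreement with the flux law of Refs.~\cite{HF,CFP}. Equation (\ref{Ray}) is also unchanged. Therefore (\ref{bound1}) and (\ref{bound2}) hold on every generator of ${\cal N}$ up to its first caustic, in any space-time that satisfies the null energy condition and without any symmetry. The energy in this case is $-P_+=\frac12(P^{(0)}+P^{(3)})$.

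Consider now a vacuum plane pulse with polarization curve $re^{i\phi}$ and spin $s_0$ per unit area. Let $\chi(|q|)$ be a smooth function with values in $[0,1]$, equal to $1$ for $|q|\le R$ and to $0$ for $|q|\ge R+d$. On ${\cal N}$ we prescribe the polarization $\chi re^{i\phi}$, and determine $\Omega$ and $\alpha$ from (\ref{Ray}) and (\ref{Damour}) in vacuum.

The cutoff can only decrease $\dot r^2+w^2$. By comparison in (\ref{Ray}), it does not increase $\rho$, and no caustic appears. Together with flat data on $u=0$, these are admissible characteristic data, so a vacuum space-time that contains them exists in a one-sided neighbourhood of ${\cal N}$ \cite{Rendall,CCW}.

For a wall of radius greater than $R+d$, the first term of (\ref{Jnull}) vanishes. The second is the usual angular momentum integral of a cut of a null hypersurface \cite{AK}, and involves no tetrad. Since $\partial_\varphi\gamma_{AB}=0$, the orbital part of (\ref{Jvol}) vanishes, and
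\begin{equation}
J_{\rm beam}=-\frac1{8\pi}\int_{u=T}\alpha_A\xi^A\,d{\cal A}
=\int s\,d^2q=\pi R^2s_0+O(Rd+d^2).
\label{beam}
\end{equation}
The error is uniform in $\chi$, because (\ref{bound1}) bounds $|s|$ in the skin by $2T/\pi$ times the value of $\varepsilon$ in the core.

By (\ref{Damour}), $\alpha$ vanishes both in the core and outside the beam. The angular momentum thus resides entirely in the skin, yet it is proportional to the area of the core and, to leading order, independent of the shape of the skin. This is the exact counterpart of the linearised result of Ref.~\cite{Barker}.

\section{Massive particles in the presence of the waves}

The angular momentum per unit mass of the ring of free particles is
\[
\ell(u)=\frac1{2\pi}\oint X\times\dot X\,d\varphi=\sum_n{\rm Im}(\bar c_n\dot c_n).
\]
In a plane wave $X$ is linear in $q$ and $\bar q$, so only $n=\pm1$ occur. Outside an axially symmetric gyraton only $n=1$ occurs. In both cases (\ref{Jring}) reduces to
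\begin{equation}
J=\frac14\int_0^T\ell(u)\,du .
\label{ell}
\end{equation}
A vacuum wave and a spinning beam of matter therefore impart angular momentum to the ring according to the same exact law.

The bound (\ref{bound1}) also restricts the later motion of the particles. Plane waves are known to focus \cite{Penrose}. Since $\dot\rho\ge\rho^2$, the first caustic occurs at $u=T+f$ with $f\le1/\rho(T)$. For a pulse with $s\neq0$ we conclude that
\begin{equation}
f<\frac{T}{2\pi^2|s|}.
\label{focus}
\end{equation}
For a plane wave, the quantities in (\ref{focus}) can all be read from the trajectories of test particles, by means of (\ref{ell}).

\section{Final remarks}

Exact plane-fronted waves do carry angular momentum along their direction of propagation in the TEGR. It is absent from $L^{(1)(2)}$ because that charge accounts only for the rotation of the tetrad indices. The total charge is given by (\ref{Jring}), which covers plane waves, higher multipoles and gyratons.

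The inequality (\ref{bound1}) shows that the largest ratio of spin to energy allowed by the linear theory, namely $2/\omega$ with $\omega=\pi/T$, is not exceeded at any amplitude when the two quantities are referred to the initial and final areas. For strong pulses the ratio tends to zero, and (\ref{bound2}) and (\ref{lower}) determine the rate.

Like all charges in the TEGR, those of a finite tube refer to a frame. We have used the one defined by free fall from rest, and (\ref{beam}) shows that the resulting spin of a plane wave has a meaning independent of the tetrad. Our results hold up to the first caustic. The inequalities concern the spin only; by (\ref{weak}), no bound of the form (\ref{bound1}) can hold for the orbital part, since $m$ is arbitrary. Finally, the example at the end of Section 4 shows that the ratio of areas in (\ref{boundJ}) cannot be replaced by a power of it smaller than $1/2$. We have not determined whether the power $1/2$ is admissible.

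\begin{thebibliography}{99}
\bibitem{Butcher} L. M. Butcher, A. Lasenby and M. Hobson, arXiv:1210.0831.
\bibitem{Barker} W. Barker, arXiv:1612.00905.
\bibitem{Maluf} J. W. Maluf, Ann. Phys. (Berlin) {\bf 525}, 339 (2013), arXiv:1303.3897.
\bibitem{RM} J. F. da Rocha-Neto and J. W. Maluf, arXiv:1402.5344.
\bibitem{Carneiro} F. L. Carneiro, S. C. Ulhoa and J. F. da Rocha-Neto, arXiv:1907.08270.
\bibitem{Formiga} J. B. Formiga, arXiv:1808.06237.
\bibitem{CF} R. D. Costa and J. B. Formiga, arXiv:2501.02290.
\bibitem{FC} J. B. Formiga and R. D. Costa, arXiv:2509.00191.
\bibitem{Neville} D. E. Neville, arXiv:gr-qc/9703086.
\bibitem{Szabados} L. B. Szabados, arXiv:gr-qc/9512013.
\bibitem{HF} F. Hopfm\"uller and L. Freidel, arXiv:1802.06135.
\bibitem{CFP} V. Chandrasekaran, \'E. \'E. Flanagan and K. Prabhu, arXiv:1807.11499.
\bibitem{BV} M. Blagojevi\'c and M. Vasili\'c, arXiv:hep-th/0008159.
\bibitem{ORP} Yu. N. Obukhov, G. F. Rubilar and J. G. Pereira, arXiv:gr-qc/0610092.
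\bibitem{BB} I. Bialynicki-Birula and Z. Bialynicka-Birula, arXiv:1511.08909.
\bibitem{Fronts} {\it Absorption of impulsive gravitational fronts by matter and by black holes}, arXiv:2612.16383.
\bibitem{Isaacson} R. A. Isaacson, Phys. Rev. {\bf 166}, 1272 (1968).
\bibitem{PSS} J. Podolsk\'y, R. Steinbauer and R. \v Svarc, arXiv:1406.3227.
\bibitem{GJ} E. Gourgoulhon and J. L. Jaramillo, Phys. Rep. {\bf 423}, 159 (2006).
\bibitem{Rendall} A. D. Rendall, Proc. R. Soc. Lond. A {\bf 427}, 221 (1990).
\bibitem{CCW} A. Cabet, P. T. Chru\'sciel and R. Tagne Wafo, Dissertationes Math. {\bf 515}, 1 (2016).
\bibitem{AK} A. Ashtekar and B. Krishnan, Living Rev. Relativ. {\bf 7}, 10 (2004).
\bibitem{Penrose} R. Penrose, Rev. Mod. Phys. {\bf 37}, 215 (1965).
\end{thebibliography}
\end{document}
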